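\documentclass{amsart}
\usepackage[a4paper,centering,textwidth=145mm,textheight=215mm]{geometry}
\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\Laz{\mathbb{L}}
\def\bd{\mathbf{d}}
\def\be{\mathbf{e}}

\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}

\newcommand{\qf}[1]{{\langle{#1}\rangle}}
\newcommand{\pf}[1]{{\langle\!\langle{#1}\rangle\!\rangle}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{ques}{Question}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}

\title{Sharp linkage bounds for Pfister forms over $C_n$-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

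\begin{abstract}
We prove that over $\C(x_1,\ldots,x_n)$, and over every function field
in $n$ variables over an algebraically closed field of characteristic
$0$ or $2$, the least number of anisotropic $n$-fold Pfister forms
without a common $r$-fold factor is $2^{n-r+1}$. In particular, $I^n$
is $3$-linked but not $4$-linked. We also construct $C_n$-fields of
every odd characteristic that attain the same bound. This answers a
question of Becher in the remaining characteristics. The tools are
dyadic valuations for the first result and algebraic Morava $K$-theory
for the second.
\end{abstract}

\maketitle

Let $n\geq2$. By the theorem of Tsen and Lang, $\C(x_1,\ldots,x_n)$ is
a \emph{$C_n$-field}: every homogeneous polynomial of degree $d\geq1$
in more than $d^n$ variables has a nontrivial zero (see
\cite[Ch.~5]{Pfister}). This puts strong restrictions on the
(bilinear) $n$-fold Pfister forms
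\[
  \pf{a_1,\ldots,a_n}=\qf{1,-a_1}\otimes\cdots\otimes\qf{1,-a_n}
\]
over this field. Call a Pfister form $\sigma$ a \emph{factor} of
$\varphi$ if $\varphi\simeq\sigma\otimes\pi$ for some Pfister form
$\pi$. It follows from a result of Becher \cite[Cor.~5.4]{Becher} that
any three $n$-fold Pfister forms over $\C(x_1,\ldots,x_n)$ have a
common $(n-1)$-fold factor. Chapman and Tignol \cite{CT} showed that
three cannot be replaced by $2^n$. We show that it cannot be replaced
by four:

\begin{thmA}
  The four Pfister forms
  \[
    \pf{x_1+e_1,\;x_2+e_2,\;x_3,\ldots,x_n},\qquad e_1,e_2\in\{0,1\},
  \]
  have no common $(n-1)$-fold factor over $\C(x_1,\ldots,x_n)$.
\end{thmA}

The proof gives the exact threshold for factors of every size, over
arbitrary function fields. For a field $F$ and $1\leq r<n$, let
$\mu_{n,r}(F)$ be the least cardinality of a finite set of anisotropic
$n$-fold Pfister forms over $F$ with no common $r$-fold factor, or
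$\infty$ if there is no such set. (If $\charac(F)\neq2$, allowing
isotropic forms changes nothing, as they are hyperbolic.) For fields
of characteristic $2$ with $[F:F^2]=2^n$, Chapman proved that
$\mu_{n,r}(F)\geq2^{n-r+1}$, with equality for $r=1$
\cite[Th.~3.1 and~3.3]{Chapman}. The forms in \cite{CT} are lifts of
his examples along a dyadic valuation. They show that
$\mu_{n,1}(F)\leq2^n$ when $F$ is a rational function field in $n$
variables of characteristic $0$.

\begin{thmB}
  Let $F$ be a finitely generated extension of transcendence degree
  $n$ of a field $k$ of characteristic $0$ or $2$. Then
  \[
    \mu_{n,r}(F)\leq2^{n-r+1}\qquad\text{for $1\leq r<n$,}
  \]
  and equality holds for all $r$ if $k$ is algebraically closed.
\end{thmB}

The $n$-th power $I^nF$ of the fundamental ideal of the Witt ring is
called \emph{$m$-linked} if $m<\mu_{n,n-1}(F)$. Both \cite{Chapman}
and \cite{CT} were prompted by the following problem.

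\begin{ques}[{\cite[Question~5.2]{Becher}}]
  If $I^nF$ is $3$-linked, must it be $m$-linked for all $m\geq3$?
\end{ques}

Chapman gave a negative answer in characteristic $2$ and conjectured
that the answer is also negative in characteristic different from $2$
\cite[\S1]{Chapman}. Characteristic $0$ was settled in \cite{CT}. A
field of odd characteristic has no dyadic valuation, so that method
does not apply to it. We settle this case with algebraic Morava
$K$-theory, and again obtain the optimal bound:

\begin{thmC}
  Let $1\leq r<n$. Every $C_n$-field $F$ satisfies
  $\mu_{n,r}(F)\geq2^{n-r+1}$, and in every characteristic there is a
  $C_n$-field for which equality holds. In particular, in every
  characteristic there is a field $F$ such that $I^nF$ is $3$-linked
  but not $4$-linked.
\end{thmC}

In odd characteristic our fields come from an infinite tower of
extensions, and they depend on $r$. We do not decide whether Theorem~B
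holds for algebraically closed $k$ of odd characteristic. The forms of
Theorem~A cannot serve in that case, see Remark~\ref{rem:odd}.

\section*{Proofs}

\begin{notation}
  For a sequence $a=(a_1,\ldots,a_j)$ in a field and
  $\bd\in\{0,1\}^j$, put $a^{\bd}=\prod a_i^{d_i}$. The \emph{pure
  part} $\varphi'$ of an anisotropic Pfister form $\varphi$ is defined
  by $\varphi\simeq\qf1\perp\varphi'$. It is unique up to isometry. In
  characteristic different from $2$ this follows from Witt
  cancellation, and in characteristic $2$ from the fact that only one
  vector $u$ satisfies $\varphi(u,u)=1$. We abbreviate $\varphi(u,u)$
  to $\varphi(u)$.
\end{notation}

We start with the lower bound. The proof is that of
\cite[Th.~3.1]{Chapman}, with linear algebra replaced by the
Lang--Nagata theorem: over a $C_n$-field, $c$ quadratic forms in more
than $2^nc$ variables have a common nontrivial zero
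\cite[Ch.~5]{Pfister}.

\begin{prop}
  \label{prop:lower}
  If $F$ is a $C_n$-field and $1\leq r<n$, then
  $\mu_{n,r}(F)\geq2^{n-r+1}$.
\end{prop}

\begin{proof}
  Let $\varphi_1$, \ldots, $\varphi_m$ be anisotropic $n$-fold Pfister
  forms, with $m<2^{n-r+1}$. Suppose they have a common $j$-fold
  factor $\rho$, where $0\leq j<r$, and write
  $\varphi_i\simeq\rho\otimes\pi_i$. The forms
  $\theta_i=\rho\otimes\pi_i'$ are anisotropic of dimension $2^n-2^j$.
  Since $2^jm<2^n$, the $m-1$ equations
  $\theta_1(u_1)=\cdots=\theta_m(u_m)$ involve
  $m(2^n-2^j)>2^n(m-1)$ variables, so they have a nontrivial solution.
  The common value $b$ is nonzero by anisotropy. By
  \cite[Prop.~6.15]{EKM}, the fact that $\rho\otimes\pi_i'$ represents
  $b$ implies that $\rho\otimes\pf{-b}$ is a factor of $\varphi_i$. We
  conclude by induction on $j$.
\end{proof}

Elements $\xi_1$, \ldots, $\xi_n$ of a field $\kappa$ of
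characteristic $2$ are \emph{$2$-independent} if the $2^n$ products
$\xi^{\bd}$ are linearly independent over $\kappa^2$. Theorems~A and~B
rest on the next proposition. The passage to the residue field in its
proof is the idea of \cite{CT}. The new point is the orthogonality
argument at the end, which uses all the slots of a common factor at
once.

\begin{prop}
  \label{prop:dyadic}
  Let $v$ be a valuation, possibly trivial, on a field $F$, with
  residue field $\kappa$ of characteristic $2$. Let $x_1$, \ldots,
  $x_n$ be units whose residues are $2$-independent. Let $1\leq r<n$
  and $s=n-r+1$. Then the $2^s$ forms
  \[
    \varphi_{\be}=\pf{x_1+e_1,\ldots,x_s+e_s,\;x_{s+1},\ldots,x_n},
    \qquad\be\in\{0,1\}^s,
  \]
  are anisotropic and have no common $r$-fold factor.
\end{prop}

\begin{proof}
  Let $\xi_i$ be the residue of $x_i$, and put
  \[
    K=\kappa^2(\xi_1,\ldots,\xi_n),\qquad
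    K_0=\kappa^2(\xi_1,\ldots,\xi_s),
  \]
  so that $[K:K_0]=2^{r-1}$. Every element of $K$ can be written
  uniquely as $P(\xi)$, where $P\in\kappa^2[X_1,\ldots,X_n]$ has
  degree at most $1$ in each variable. Extend each $\be$ by zeros to an
  $n$-tuple, and define $\lambda_{\be}\colon K\to\kappa^2$ and
  $\tau\colon K\to K_0$ by
  \[
    \lambda_{\be}\bigl(P(\xi)\bigr)=P(\be),\qquad
    \tau\bigl(P(\xi)\bigr)=P(\xi_1,\ldots,\xi_s,0,\ldots,0).
  \]
  The maps $\lambda_{\be}$ are $\kappa^2$-linear. The map $\tau$ is
  $K_0$-linear, because it gives the coefficient of $1$ in the
  $K_0$-basis of square-free monomials in $\xi_{s+1}$, \ldots,
  $\xi_n$. A polynomial of degree at most $1$ in each of $s$ variables
  is zero if it vanishes on $\{0,1\}^s$. Hence
  \begin{equation}
    \label{eq:ker}
    \bigcap_{\be}\ker\lambda_{\be}\subseteq\ker\tau.
  \end{equation}

  The diagonal entries of $\varphi_{\be}$ have residues
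  $(\xi+\be)^{\bd}$ for $\bd\in\{0,1\}^n$, and these form a
  $\kappa^2$-basis of $K$. Therefore every nonzero vector
  $u=(u_{\bd})$ satisfies
  \begin{equation}
    \label{eq:val}
    v\bigl(\varphi_{\be}(u)\bigr)=2\min_{\bd}v(u_{\bd}).
  \end{equation}
  In particular $\varphi_{\be}$ is anisotropic. Moreover,
  $\lambda_{\be}$ vanishes on $(\xi+\be)^{\bd}$ for
  $\bd\neq\mathbf0$. So \eqref{eq:val} also shows that the residue of
  any unit represented by $\varphi'_{\be}$ lies in $K$ and is killed
  by $\lambda_{\be}$.

  Suppose $\pf{-c_1,\ldots,-c_r}$ is a factor of every
  $\varphi_{\be}$. Then every $\varphi'_{\be}$ represents $c^{\bd}$
  for all nonzero $\bd\in\{0,1\}^r$. By \eqref{eq:val} we may multiply
  the $c_i$ by squares so that they become units. Their residues
  $\gamma_i$ lie in $K^\times$, and \eqref{eq:ker} gives
  $\tau(\gamma^{\bd})=0$ for all $\bd\neq\mathbf0$. If $\bd\neq\bd'$,
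  then $\gamma^{\bd}\gamma^{\bd'}\in\kappa^2\gamma^{\bd''}$ for some
  $\bd''\neq\mathbf0$. Consequently
  \[
    \tau(\gamma^{\bd}\gamma^{\bd'})=0\quad\text{for $\bd\neq\bd'$},
    \qquad\text{while}\qquad
    \tau(\gamma^{\bd}\gamma^{\bd})=(\gamma^{\bd})^2\neq0.
  \]
  The $2^r$ elements $\gamma^{\bd}$ thus have an invertible Gram
  matrix for the $K_0$-bilinear form $(y,z)\mapsto\tau(yz)$, so they
  are linearly independent over $K_0$. This is impossible, since
  $[K:K_0]=2^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorems~A and B]
  Choose a valuation on $k$ whose residue field $\overline k$ has
  characteristic $2$: the trivial one if $\charac(k)=2$, and an
  extension of the $2$-adic valuation of $\Q$ otherwise. Let $t_1$,
  \ldots, $t_n$ be a transcendence basis of $F/k$. Take the Gauss
  extension to $k(t_1,\ldots,t_n)$ and extend it further to $F$ (see
  \cite[Cor.~2.2.2 and Th.~3.1.1]{EP}). The residue field $\kappa$ of
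  $F$ is a finite extension of the rational function field
  $\kappa_0=\overline k(\overline{t_1},\ldots,\overline{t_n})$. Since
  $[\kappa^2:\kappa_0^2]=[\kappa:\kappa_0]$, we have
  $[\kappa:\kappa^2]=[\kappa_0:\kappa_0^2]\geq2^n$. So $\kappa$
  contains $n$ elements that are $2$-independent. Applying
  Proposition~\ref{prop:dyadic} to lifts of these elements, we get
  $\mu_{n,r}(F)\leq2^{n-r+1}$. If $k$ is algebraically closed, then
  $F$ is a $C_n$-field, and Proposition~\ref{prop:lower} gives
  equality.

  For $F=\C(x_1,\ldots,x_n)$ we may take $t_i=x_i$, and the residues
  of the $x_i$ are then $2$-independent. Theorem~A is the case $r=n-1$
  of Proposition~\ref{prop:dyadic}.
\end{proof}

We turn to odd characteristic. Starting from $2^n$ generic Pfister
forms, we shall adjoin zeros of polynomials until the field becomes
$C_n$, without creating a common $1$-fold factor. Towers of this kind
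were used by Merkurjev \cite{Merkurjev}, and were combined with Rost's
degree formula by Colliot-Th\'el\`ene and Madore \cite{CTM}. Our tower
is controlled by a version of the $n$-th Morava $K$-theory at the prime
$2$. We set it up in a way that needs no resolution of singularities.

\begin{notation}
  \label{not:A}
  Let $p$ be an odd prime and $k$ an algebraic closure of $\F_p$. Up
  to the end of the proof of Proposition~\ref{prop:generic}, all base
  fields are finitely generated over $k$, and all schemes are
  quasi-projective over such a field.

  Let $M=\mathrm{MGL}[1/p]$ be Voevodsky's algebraic cobordism with
  $p$ inverted, and let $\Laz$ be the Lazard ring. We use the
  following known facts.
  \begin{enumerate}
  \item[(a)] On smooth $k$-schemes, $M^{*,*}$ is an oriented
    cohomology theory \cite{DegliseOr}. It has an associated
    Borel--Moore theory $M_{a,b}(X)$ for all quasi-projective
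    $k$-schemes $X$ \cite{DegliseBi}. This theory depends only on
    $X_{\mathrm{red}}$. It has $\Laz$-linear push-forwards along
    projective morphisms and restrictions to open subschemes, which
    commute with each other. For $Z\subseteq X$ closed, the sequence
    \[
      M_{a,b}(Z)\to M_{a,b}(X)\to M_{a,b}(X\setminus Z)\to
      M_{a-1,b}(Z)
    \]
    is exact. For $X$ smooth of pure dimension $d$ one has
    $M_{a,b}(X)=M^{2d-a,d-b}(X)$, compatibly with restrictions and
    push-forwards.
  \item[(b)] For a field $K$ as above, $M^{a,b}(K)$ is the colimit of
    the groups $M^{a,b}(S)$ over the smooth $k$-varieties $S$ with
    function field $K$. By the Hopkins--Morel--Hoyois theorem,
    \[
      \bigoplus_iM^{2i,i}(K)=\Laz[1/p]\qquad\text{and}\qquad
      M^{2i+1,i}(K)=0\quad\text{for all $i$.}
    \]
    The first equality is \cite[Prop.~8.2]{Hoyois}. The second follows
    from the slice spectral sequence of \cite[\S8]{Hoyois}, because
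    the motivic cohomology groups $H^{2j+1,j}$ of $K$ vanish.
  \end{enumerate}

  Fix the Honda formal group law of height $n$ over $\F_2$ (see
  \cite[App.~2]{Ravenel}). Its $2$-series is $[2](T)=T^{2^n}$. As $p$
  is odd, it is classified by a ring homomorphism $\Laz[1/p]\to\F_2$.
  For a quasi-projective $k$-scheme $X$, put
  \[
    A(X)=\Bigl(\bigoplus_iM_{2i,i}(X)\Bigr)\otimes_{\Laz[1/p]}\F_2.
  \]
  A $K$-scheme $X$ is the generic fiber of a morphism
  $\mathcal X\to S$ of quasi-projective $k$-schemes, where $S$ is
  integral with function field $K$. We define $A(X)$ as the colimit of
  the groups $A(\mathcal X_V)$ over the nonempty open $V\subseteq S$.
  This does not depend on the model, since two models agree over some
  open set.
\end{notation}

\begin{lemma}
  \label{lem:A}
  The theory $A$ has the following properties over every base field
  $K$.
  \begin{enumerate}
  \item[(i)] Projective push-forwards commute with restrictions to
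    open subschemes. For $Z\subseteq X$ closed, the sequence
    $A(Z)\to A(X)\to A(X\setminus Z)\to0$ is exact.
  \item[(ii)] If $X\to S$ is a morphism with $S$ integral, then
    $A(X_{K(S)})$ is the colimit of the $A(X_V)$ over the nonempty
    open $V\subseteq S$. In particular, $A(X)\to A(X_{K(S)})$ is onto.
  \item[(iii)] $A(\Spec K)=\F_2$ and $A(\PP^N_K)=\F_2[h]/(h^{N+1})$,
    where $h=c_1(\mathcal O(1))$. The class of a rational point of
    $\PP^N_K$ is $h^N$.
  \item[(iv)] Let $Y$ be smooth with a morphism to $\PP^N_K$. Then
    $c_1(\mathcal O(d))=[d](h)$ in the ring $A(Y)$. If
    $\iota\colon U\to Y$ is the zero scheme of a section of
    $\mathcal O(2)^{\oplus c}$ transversal to the zero section, then
    $\iota_*(h^j)=h^{j+2^nc}$ for all $j\geq0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We claim that $M_{2i-1,i}(X)=0$ for every quasi-projective
  $k$-scheme $X$. We may assume $X$ is reduced and nonempty. By (a)
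  and (b), any class in this group vanishes on some nonempty smooth
  irreducible open subscheme. So it comes from a proper closed subset,
  and the claim follows by noetherian induction. Thus
  $M_{2i,i}(X)\to M_{2i,i}(X\setminus Z)$ is onto. Tensor products and
  colimits are right exact, so we obtain (i). Part (ii) follows from
  the definition and (i), since an integral model of $S$ is a
  $k$-variety with function field $K(S)$.

  Smooth $K$-schemes have smooth models over $k$, so the formulas
  valid in an oriented cohomology theory hold for $A$ on them. Part
  (iii) follows from (b) and the projective bundle formula. In (iv),
  the first assertion is the formal group law for first Chern classes.
  The class $\iota_*(1)$ is the top Chern class
  $([2](h))^c=h^{2^nc}$ of $\mathcal O(2)^{\oplus c}$, and the
  projection formula gives the second assertion.
\end{proof}

For a projective $K$-scheme $X$, let
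$\deg_K\colon A(X)\to A(\Spec K)=\F_2$ be the push-forward. We call
$X$ \emph{null} if this map is zero. A null scheme has no rational
point. We call a finitely generated extension $L/K$ \emph{admissible}
if $Y_L$ is null over $L$ for every null $K$-scheme $Y$. A finite tower
of admissible extensions is admissible.

For smooth varieties in characteristic $0$, being null is Vishik's
notion of $A$-anisotropy \cite[Def.~2.1]{Vishik}, which Du and Vishik
use to compare field extensions in \cite[\S3]{DuVishik}. The next lemma
is a form of the degree formula argument of Rost and of Levine--Morel
\cite{LM}.

\begin{lemma}
  \label{lem:adm}
  A projective $K$-scheme $X$ is not null if and only if
  $X(L)\neq\varnothing$ for some admissible extension $L/K$.
\end{lemma}

\begin{proof}
  If $X$ is null and $L/K$ is admissible, then $X_L$ is null, so
  $X(L)=\varnothing$.

  Suppose $X$ is not null. Choose a reduced closed subscheme
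  $Z\subseteq X$ that is minimal among those that are not null. It is
  nonempty. If $Z=Z_1\cup Z_2$ with $Z_1$, $Z_2$ closed, then
  $A(Z_1)\oplus A(Z_2)\to A(Z)$ is onto. Indeed, by
  Lemma~\ref{lem:A}(i) the restriction of a class to
  $Z\setminus Z_2=Z_1\setminus Z_2$ lifts to $Z_1$, and the difference
  comes from $Z_2$. By minimality, $Z$ is therefore integral. Put
  $L=K(Z)$, so that $X(L)\neq\varnothing$.

  By Lemma~\ref{lem:A}(i) and (ii), every element in the kernel of
  \[
    \res\colon A(Z)\to A(\Spec L)=\F_2
  \]
  comes from a proper closed subset of $Z$, so it has degree $0$. As
  $\deg_K$ is not zero on $A(Z)$, it follows that $\res=\deg_K$ on
  $A(Z)$.

  Now let $Y$ be a null $K$-scheme and $\alpha\in A(Y_L)$. Lift
  $\alpha$ to $\beta\in A(Y\times_KZ)$, and let $p_Y$, $p_Z$ be the
  two projections. Then
  \[
    \deg_L\alpha=\res(p_{Z*}\beta)=\deg_K(p_{Z*}\beta)
    =\deg_K(p_{Y*}\beta)=0.
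  \]
  Hence $L/K$ is admissible.
\end{proof}

The identity $[2](T)=T^{2^n}$ is now used in two ways. First, it
provides the zeros required by the $C_n$ condition.

\begin{lemma}
  \label{lem:Cn}
  A homogeneous polynomial over $K$ of degree $d\geq1$ in more than
  $d^n$ variables has a nontrivial zero in some admissible extension
  of $K$.
\end{lemma}

\begin{proof}
  Let $X\subseteq\PP^N_K$ be its zero scheme, where $N\geq d^n$, and
  let $U$ be the complement. Write $d=2^ad'$ with $d'$ odd. Then
  $[d](T)$ is the product of $T^{2^{an}}$ and an invertible power
  series. As $\mathcal O(d)$ is trivial on $U$, we get $h^{2^{an}}=0$
  in $A(U)$. Since $2^{an}\leq d^n\leq N$, the class $h^N$ vanishes on
  $U$, so it comes from $A(X)$. It has degree $1$. Thus $X$ is not
  null, and Lemma~\ref{lem:adm} applies.
\end{proof}

Second, it restricts the solutions of systems of quadratic equations
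with too few variables for the Lang--Nagata theorem. The statement is
an analogue of the Amer--Brumer theorem \cite[Th.~17.14]{EKM}.

\begin{lemma}
  \label{lem:pencil}
  Let $f_1$, \ldots, $f_c$, $g_1$, \ldots, $g_c$ be quadratic forms
  over $K_0$ in a common set of at most $2^nc$ variables. Let
  $K=K_0(t_1,\ldots,t_c)$, where the $t_i$ are indeterminates. Suppose
  the system
  \begin{equation}
    \label{eq:pencil}
    f_i=t_ig_i\qquad(i=1,\ldots,c)
  \end{equation}
  has a nontrivial solution in some admissible extension of $K$. Then
  it has a nontrivial solution with $g_1\cdots g_c=0$ in some
  admissible extension of $K$.
\end{lemma}

\begin{proof}
  Let $N+1\leq2^nc$ be the number of variables, and let
  $\mathcal P=\Aff^c\times\PP^N$ over $K_0$, with coordinates $t_i$ on
  $\Aff^c$. Let $\mathcal X\subseteq\mathcal P$ be defined by
  \eqref{eq:pencil}, let $\mathcal B\subseteq\mathcal X$ be defined by
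  $g_1\cdots g_c=0$, and put
  $\mathcal U=\mathcal X\setminus\mathcal B$. Write
  $B\subseteq X\subseteq\PP^N_K$ for the generic fibers over $\Aff^c$.
  By Lemma~\ref{lem:adm}, it suffices to prove that $X$ is null if $B$
  is null.

  On $\mathcal U$ the equations read $t_i=f_i/g_i$. So the projection
  to $\PP^N$ identifies $\mathcal U$ with an open subscheme of
  $\PP^N_{K_0}$, and $A(\mathcal U)$ is spanned by the powers of $h$,
  by Lemma~\ref{lem:A}(i) and (iii). Moreover, $\mathcal U$ is the
  zero scheme in $\mathcal P\setminus\mathcal B$ of the section
  $(f_i-t_ig_i)_i$ of $\mathcal O(2)^{\oplus c}$. This section is
  transversal to the zero section, because its derivatives with
  respect to the $t_i$ form an invertible diagonal matrix along
  $\mathcal U$. Since $h^{N+1}=0$, Lemma~\ref{lem:A}(iv) shows that
  the push-forward
  $A(\mathcal U)\to A(\mathcal P\setminus\mathcal B)$ is zero.

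  Let $\alpha\in A(X)$, and lift it to $A(\mathcal X)$. The image of
  the lift in $A(\mathcal P)$ vanishes on
  $\mathcal P\setminus\mathcal B$, so it comes from $A(\mathcal B)$.
  Passing to generic fibers, we find a class in $A(B)$ with the same
  image as $\alpha$ in $A(\PP^N_K)$. If $B$ is null, this gives
  $\deg_K\alpha=0$.
\end{proof}

\begin{prop}
  \label{prop:generic}
  Let $m=2^n$, and let $K$ be the field of rational functions over $k$
  in indeterminates $a_{ij}$, for $1\leq i\leq m$ and $1\leq j\leq n$.
  Over every admissible extension of $K$, the $m$ forms
  $\pf{a_{i1},\ldots,a_{in}}$ are anisotropic, and their pure parts
  represent no common nonzero element.
\end{prop}

\begin{proof}
  Put $\psi_{i,\ell}=\pf{a_{i1},\ldots,a_{i\ell}}$ for
  $0\leq\ell\leq n$. Thus $\psi_{i,0}=\qf1$, and for $\ell\geq1$
  \[
    \psi_{i,\ell}=\psi_{i,\ell-1}\perp-a_{i\ell}\psi_{i,\ell-1},
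    \qquad
    \psi'_{i,\ell}=\psi'_{i,\ell-1}\perp-a_{i\ell}\psi_{i,\ell-1}.
  \]
  We first show, by induction on $\ell$, that $\psi_{i,\ell}$ is
  anisotropic over every admissible extension of $K$. This is clear
  for $\ell=0$. For $\ell\geq1$, the equation
  \[
    \psi_{i,\ell-1}(u)=a_{i\ell}\,\psi_{i,\ell-1}(w)
  \]
  has $2^\ell\leq2^n$ variables. If it had a nontrivial solution in an
  admissible extension, Lemma~\ref{lem:pencil} with $c=1$ and
  $t_1=a_{i\ell}$ would give such a solution with
  $\psi_{i,\ell-1}(w)=0$, hence also $\psi_{i,\ell-1}(u)=0$. This
  contradicts the induction hypothesis.

  Suppose the second assertion is false. Choose
  $(\ell_1,\ldots,\ell_m)\in\{0,\ldots,n\}^m$ with minimal sum such
  that the forms $\psi'_{i,\ell_i}$ represent a common nonzero element
  over some admissible extension of $K$. All $\ell_i$ are positive,
  since $\psi'_{i,0}$ has dimension $0$. The equality of the values of
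  these forms is expressed by the system
  \[
    \psi'_{i,\ell_i-1}(u_i)-\psi'_{1,\ell_1}(u_1)
    =a_{i\ell_i}\,\psi_{i,\ell_i-1}(w_i)\qquad(i=2,\ldots,m),
  \]
  which therefore has a nontrivial solution in an admissible
  extension. There are $m-1$ equations, and the number of variables is
  at most
  \[
    m(2^n-1)=2^n(m-1).
  \]
  Each of the indeterminates $a_{2\ell_2}$, \ldots, $a_{m\ell_m}$
  occurs only where it is displayed. So Lemma~\ref{lem:pencil}
  applies, with $K_0$ generated over $k$ by the other $a_{ij}$. It
  gives an admissible extension $L/K$ and a nontrivial solution over
  $L$ such that $\psi_{j,\ell_j-1}(w_j)=0$ for some $j\geq2$.

  By the first part of the proof, $w_j=0$. The common value of the
  forms $\psi'_{i,\ell_i}$ at this solution is nonzero, because they
  are anisotropic over $L$ and the solution is nontrivial. Since
  $w_j=0$, this value is represented by $\psi'_{j,\ell_j-1}$. We may
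  thus replace $\ell_j$ by $\ell_j-1$, which contradicts minimality.
\end{proof}

\begin{prop}
  \label{prop:tower}
  For every odd prime $p$ and every $n\geq2$, there is a $C_n$-field
  $E$ of characteristic $p$ with $\mu_{n,1}(E)\leq2^n$.
\end{prop}

\begin{proof}
  Let $K_1$ be the field $K$ of Proposition~\ref{prop:generic}. We
  build a chain $K_1\subseteq K_2\subseteq\cdots$ of admissible
  extensions. At step $j$ we select a homogeneous polynomial over
  $K_j$, of some degree $d\geq1$ and in more than $d^n$ variables, and
  we use Lemma~\ref{lem:Cn} to give it a nontrivial zero in $K_{j+1}$.
  Each $K_j$ is countable. By a diagonal enumeration we can therefore
  arrange that every such polynomial over every $K_j$ is selected at
  some step. Then $E=\bigcup_jK_j$ is a $C_n$-field.

  Every finite subset of $E$ lies in some $K_j$, and $K_j/K$ is
  admissible. By Proposition~\ref{prop:generic}, the $2^n$ forms
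  $\pf{a_{i1},\ldots,a_{in}}$ are anisotropic over $E$, and their pure
  parts represent no common nonzero element. They have no common
  factor $\pf b$, since otherwise all the pure parts would represent
  $-b$.
\end{proof}

To reach larger factors, we pass to Laurent series.

\begin{lemma}
  \label{lem:laurent}
  Let $E$ be any field with $\charac(E)\neq2$, and let $1\leq r<n$.
  Then
  \[
    \mu_{n+1,r+1}\bigl(E(\!(t)\!)\bigr)\leq\mu_{n,r}(E).
  \]
\end{lemma}

\begin{proof}
  Let $\varphi_1$, \ldots, $\varphi_m$ be anisotropic $n$-fold Pfister
  forms over $E$ with no common $r$-fold factor. By Springer's theorem
  \cite[\S VI.1]{Lam}, the forms $\varphi_i\otimes\pf t$ are
  anisotropic over $E(\!(t)\!)$. Suppose they have a common
  $(r+1)$-fold factor $\sigma$. Every square class of $E(\!(t)\!)$
  meets $E^\times\cup tE^\times$. Using
  $\pf{a,b}\simeq\pf{a,-ab}$, we may therefore assume that $r$ of the
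  slots of $\sigma$ lie in $E^\times$. They define an $r$-fold Pfister
  form $\sigma_0$ over $E$, and
  \[
    \varphi_i\perp-t\varphi_i\simeq\sigma_0\perp\alpha_i\perp t\beta_i
  \]
  for some forms $\alpha_i$, $\beta_i$ over $E$. Both sides are
  anisotropic, so Springer's theorem gives
  $\varphi_i\simeq\sigma_0\perp\alpha_i$ over $E$. A Pfister subform
  of an anisotropic Pfister form is a factor of it
  \cite[Prop.~24.1]{EKM}. Hence $\sigma_0$ is a common factor of the
  $\varphi_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~C]
  The inequality is Proposition~\ref{prop:lower}. In characteristic
  $0$ or $2$, Theorem~B provides $C_n$-fields for which equality
  holds. Let $p$ be an odd prime and $s=n-r+1\geq2$.
  Proposition~\ref{prop:tower}, with $s$ in place of $n$, gives a
  $C_s$-field $E$ of characteristic $p$ with $\mu_{s,1}(E)\leq2^s$. By
  Greenberg's theorem \cite{Greenberg}, the Laurent series field over
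  a $C_i$-field is a $C_{i+1}$-field. So
  \[
    F=E(\!(t_1)\!)\cdots(\!(t_{r-1})\!)
  \]
  is a $C_n$-field. Applying Lemma~\ref{lem:laurent} $r-1$ times, we
  get $\mu_{n,r}(F)\leq2^s=2^{n-r+1}$, hence equality. The last
  assertion of the theorem is the case $r=n-1$.
\end{proof}

\begin{remark}
  \label{rem:odd}
  If $k$ is algebraically closed of odd characteristic $p$, the four
  forms of Theorem~A do have a common $(n-1)$-fold factor over
  $k(x_1,\ldots,x_n)$. It suffices to check this for $n=2$. Write $x$,
  $y$ for the variables, and put $u=x^{p-1}-1$ and $w=y^{p-1}-1$. All
  constants are squares, so the quaternion algebra $(z,z-c)$ is split
  for every nonconstant $z$ and every $c\in k$. Taking $z=x$, $y$,
  $x/y$ and $u/w$, we find in the Brauer group
  \[
    (x,u)=(y,w)=(xy,u-w)=\bigl(uw,(u-w)w\bigr)=0.
  \]
  Hence
  \[
    \bigl(xyuw,\;x(u-w)w\bigr)=(xy,x)+(xy,w)+(uw,x)=(x,y).
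  \]
  The element $xyuw=(x^p-x)(y^p-y)$ is invariant under $x\mapsto x+1$
  and under $y\mapsto y+1$. It is therefore a slot of all the algebras
  $(x+i,y+j)$ with $i$, $j\in\F_p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Becher}
K.~J. Becher, Triple linkage, \emph{Ann. K-Theory} \textbf{3} (2018),
369--378.

\bibitem{Chapman}
A.~Chapman, Common slots of bilinear and quadratic Pfister forms,
\emph{Bull. Aust. Math. Soc.} \textbf{98} (2018), 38--47.

\bibitem{CT}
A.~Chapman and J.-P. Tignol, Linkage of Pfister forms over
$\C(x_1,\ldots,x_n)$, \emph{Ann. K-Theory} \textbf{4} (2019),
521--524.

\bibitem{CTM}
J.-L. Colliot-Th\'el\`ene and D.~A. Madore, Surfaces de Del Pezzo sans
point rationnel sur un corps de dimension cohomologique un,
\emph{J. Inst. Math. Jussieu} \textbf{3} (2004), 1--16.

\bibitem{DegliseBi}
F.~D\'eglise, Bivariant theories in motivic stable homotopy,
\emph{Doc. Math.} \textbf{23} (2018), 997--1076.

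\bibitem{DegliseOr}
F.~D\'eglise, Orientation theory in arithmetic geometry, in
\emph{$K$-Theory (Mumbai, 2016)}, Hindustan Book Agency, 2018;
arXiv:1111.4203.

\bibitem{DuVishik}
P.~Du and A.~Vishik, On the Balmer spectrum of the Morel--Voevodsky
category, arXiv:2309.09077.

\bibitem{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and
geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ.
56, 2008.

\bibitem{EP}
A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{Greenberg}
M.~J. Greenberg, Rational points in Henselian discrete valuation
rings, \emph{Publ. Math. IH\'ES} \textbf{31} (1966), 59--64.

\bibitem{Hoyois}
M.~Hoyois, From algebraic cobordism to motivic cohomology,
\emph{J. reine angew. Math.} \textbf{702} (2015), 173--226.

\bibitem{Lam}
T.~Y. Lam, \emph{Introduction to quadratic forms over fields}, Grad.
Stud. Math. 67, Amer. Math. Soc., 2005.

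\bibitem{LM}
M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem{Merkurjev}
A.~S. Merkurjev, Simple algebras and quadratic forms,
\emph{Math. USSR-Izv.} \textbf{38} (1992), 215--221.

\bibitem{Pfister}
A.~Pfister, \emph{Quadratic forms with applications to algebraic
geometry and topology}, London Math. Soc. Lecture Note Ser. 217,
Cambridge Univ. Press, 1995.

\bibitem{Ravenel}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, Academic Press, 1986.

\bibitem{Vishik}
A.~Vishik, Isotropic and numerical equivalence for Chow groups and
Morava K-theories, \emph{Invent. Math.} \textbf{237} (2024), 779--808.

\end{thebibliography}

\end{document}
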